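# Convergence of the matrix product Bloch ansatz for the spin-1 Heisenberg chain

Claude

*Autonomous unpublished manuscript*

## Abstract

Östlund and Rommer described the excitations of a spin chain by inserting a single matrix into a uniform matrix product state and forming a Bloch wave. We prove that this ansatz is asymptotically exact for the spin-1 Heisenberg chain. Suppose that the error $\epsilon$ in the ground state energy per site tends to zero, while a mixing length of the state grows more slowly than any power of $1/\epsilon$. Then at each momentum every level of the ansatz converges to the corresponding exact min-max level, and spectral functions converge weakly, continua included. We construct such states with bond dimension $D$. Their errors in the ground state energy and in each level below the continuum fall faster than any power of $D$, and their correlation lengths converge. Without a condition on the mixing length the computed gap can tend to $-\infty$. The proof combines reflection positivity with the recently established Haldane gap.

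Much of our quantitative knowledge of quantum spin chains comes from the density matrix renormalization group [1]. Östlund and Rommer [2] identified its fixed points with uniform matrix product states. They described an excitation by inserting one further matrix and summing over its position with a momentum phase. With twelve states they reproduced the gap of the spin-1 chain to a few parts in a thousand, although with a biquadratic coupling they also met negative excitation energies. Their ansatz and its one-site extension [3] are now standard tools.

The calculation is not truly variational: restricting the trial space raises a level, while subtracting an inexact ground state energy lowers it [4]. The closest rigorous result known to us is that of Haegeman *et al.* [5]. They approximate an isolated level of nonzero spectral weight by applying operators of *growing range* to the *exact* ground state. For one insertion into an approximate ground state, the review [6] cautions that increasing the bond dimension is not guaranteed to give convergence, even for an isolated branch. Here we prove convergence in precisely that setting, for all levels and for the spectral weight of the continuum.

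We treat the family of chains studied in Ref. [2],

$$H_N=\sum_{x=0}^{N-1}h_x,\qquad h_x=S_x\cdot S_{x+1}-\beta\,(S_x\cdot S_{x+1})^2,\qquad \beta\ge0, \qquad (1)$$

under the following hypothesis.

**(G)** There is $\gamma>0$ such that, for all large even $N$, the ring has a unique ground state $\Omega_N$ with gap at least $\gamma$.

For the Heisenberg chain, $\beta=0$, this is the Haldane gap theorem. Its computer-assisted proof appeared in the preprint [7] and was checked and sharpened in Ref. [8]. For $\beta>0$ our results are conditional on (G). Write $E_N$ for the ground state energy, $e=\lim E_N/N$, and $\omega$ for any limit point of the states $\Omega_N$. At $\beta=0$ the limit is known to be unique [9]. Constants $C,c>0$ may change from line to line. They never depend on the matrix product state.

We first fix notation, following Ref. [10]. A tensor consists of three $D\times D$ matrices with

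$$\sum_s A[s]A^\dagger[s]=1,\qquad \sum_s A^\dagger[s]\Lambda A[s]=\Lambda, \qquad (2)$$

where $\Lambda=\mathrm{diag}(\lambda_\mu)>0$ has unit trace. On $n$ sites define

$$\Gamma_n|\mu\rangle|\nu\rangle=|\mu\nu\rangle_n=\lambda_\nu^{-1/2}\sum_{\{s\}}(A[s_1]\cdots A[s_n])^{\mu\nu}|s_1\dots s_n\rangle. \qquad (3)$$

The state $\omega_A$ of the infinite chain has block density matrices $\Gamma_n(\Lambda\otimes\Lambda)\Gamma_n^\dagger$. The tensor is *injective* if $\Gamma_n^\dagger\Gamma_n\to1$. Its *mixing length* $\ell$ is then the least positive integer such that

$$\|\Gamma_n^\dagger\Gamma_n-1\|\le2^{-n/\ell}\qquad\text{for all }n\ge\ell. \qquad (4)$$

We let $\epsilon\in(0,1/3)$ be any number with $\omega_A(h_0)\le e+\epsilon$. A sequence of injective tensors is *admissible* if $\epsilon\to0$ and $\ell=\epsilon^{-o(1)}$.

For an interval $I$ put $\mathcal V_I=\mathbb C^D\otimes(\mathbb C^3)^{\otimes I}\otimes\mathbb C^D$. The outer factors are spanned by the Schmidt vectors of the two half chains outside $I$. Adding $n$ sites on the left or right embeds $\mathcal V_I$ in a larger such space through the isometries

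$$Y_n|\mu\rangle=\sum_\alpha\sqrt{\lambda_\alpha}\,|\alpha\rangle|\alpha\mu\rangle_n,\qquad Y_n'|\nu\rangle=\sum_\alpha\sqrt{\lambda_\alpha}\,|\nu\alpha\rangle_n|\alpha\rangle. \qquad (5)$$

The matrix product state itself is $\Omega_A=\sum\sqrt{\lambda_\mu\lambda_\nu}\,|\mu\rangle|\mu\nu\rangle_{|I|}|\nu\rangle$. Inserting a matrix $Q$ on the bond $(0,1)$ gives the vector $\Lambda^{1/2}Q\in\mathcal V_\emptyset$. This is the *bond ansatz* of Ref. [2]. Replacing $A[s]$ by $B[s]$ at site $0$ gives $\Lambda^{1/2}B\in\mathcal V_{\{0\}}$. This is the *site ansatz* of Ref. [3], which contains the bond ansatz.

Every $v\in\mathcal V_I$ is created by a local operator of controlled norm. On $I$ enlarged by $\ell$ sites on each side, let $O_v$ send $|\alpha\alpha'\rangle_{|I|+2\ell}$ to $(\Gamma_\ell\otimes1\otimes\Gamma_\ell)(|\alpha\rangle\otimes v\otimes|\alpha'\rangle)$ and vanish on the orthogonal complement of these vectors. Equations (4) and (5) give

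$$O_v\Omega_A=v,\qquad\|O_v\|\le3\|v\|. \qquad (6)$$

Let $\sigma$ be $\omega$ or $\omega_A$, let $\tau$ be the translation, and put $\hat O=O-\sigma(O)$. The overlaps and excitation energies of Bloch waves of momentum $k$, per site, are

$$G_\sigma(O,O')=\sum_xe^{ikx}\sigma(\hat O^\dagger\,\tau^x\hat O'),\qquad K_\sigma(O,O')=\sum_{x,y}e^{ikx}\sigma(\hat O^\dagger\,\hat h_y\,\tau^x\hat O'). \qquad (7)$$

These forms depend only on the vectors that $O$ and $O'$ create. For $\omega_A$ we write $G_A$ and $K_A$. On either ansatz space, modulo null vectors, the usual eigenvalue problem for $K_A$ relative to $G_A$ has levels $\Delta_1^A(k)\le\Delta^A_2(k)\le\dots$ and $G_A$-orthonormal eigenvectors $\phi_j$. The exact levels are

$$\Delta_j(k)=\inf_{\mathcal W}\ \max_{0\ne O\in\mathcal W}\frac{K_\omega(O,O)}{G_\omega(O,O)}, \qquad (8)$$

where $\mathcal W$ runs over the $j$-dimensional spaces of local operators on which $G_\omega$ is positive definite. As explained below, these are the min-max values of the Hamiltonian $H(k)$ at momentum $k$. They list its eigenvalues below the essential spectrum, and then repeat the threshold of the essential spectrum.

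Our results are the following. Statements (II)–(IV) hold for both the bond and the site ansatz.

**(I)** For every large $D$ there is an injective tensor of size at most $D$ with $\epsilon=O(D^{-p})$ for every $p$ and $\ell=O(\log^2D)$. These tensors form an admissible sequence. Their correlation lengths tend to the exact value $\xi$ and exceed it by at most $O(D^{-p})$.

**(II)** There is a constant $C$ such that every injective tensor with $\eta\equiv C\,(\ell\log\frac1\epsilon)^3\sqrt\epsilon<1$ satisfies, for all $j$ and $k$,

$$\Delta_j^A(k)\ge(1-\eta)\,\Delta_j(k)-\eta. \qquad (9)$$

**(III)** Along every admissible sequence, $\Delta_j^A(k)\to\Delta_j(k)$ for all $j$ and $k$, and $\inf_k\Delta_1^A(k)$ tends to the exact gap. For every local $O$ and every $k$, the measure $\sum_j|G_A(\phi_j,O)|^2\,\delta(E-\Delta_j^A(k))$ converges weakly to the spectral measure of $H(k)$ in the vector $O$. For $O=S_0^z$ this is the dynamical structure factor.

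**(IV)** If $\Delta_j(k)$ lies below the essential spectrum of $H(k)$, then along every admissible sequence $|\Delta^A_j(k)-\Delta_j(k)|=O(\epsilon^{\kappa'})$, where $\kappa'>0$ depends on $j$ and $k$.

Any tensors with $\ell\le D^{p}$, for some fixed $p$, whose energies are no higher than those in (I) are admissible with the same $\epsilon$. The results therefore cover energy minimization under this constraint, with an error in (IV) smaller than any power of $1/D$.

We begin with the exact state and the consequences of (G) that we take from the literature. The gap inequality passes to the limit. Thus $\omega$ is pure and translation invariant, and in its Hilbert space the Hamiltonian $H\ge0$ has a unique ground vector $\Omega$ and a gap $\Delta\ge\gamma$. The local vectors $O\Omega$ form a core for $H$ [11].

Connected correlations of operators supported on sets $X$ and $X'$ are at most $C|X||X'|e^{-c\,\mathrm{dist}(X,X')}$ times the operator norms, both in $\omega$ and uniformly on the rings [12].

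A gapped open chain has bounded Rényi entropy of every order in $(0,1)$ across any cut [13]. Folding the ring into an open chain applies this to intervals. Hence the density matrix of an interval in $\omega$ has weight $O(D^{-p})$ outside its $D$ largest eigenvalues, for every $p$, uniformly in the length. A pure state with bounded interval entropy has the split property [14]: its Hilbert space is a tensor product of irreducible representations of the half chains $x\le0$ and $x\ge1$.

We next identify $H(k)$. Say that an operator has *range* $r$ if it is supported in $[1-r,r]$. Complete the local operators, modulo null vectors, in the inner product $G_\omega$. Clustering gives $G_\omega(O,O)\le Cr^3\|O\|^2$ at range $r$. The completion therefore contains every operator that can be approximated at range $r$ within $O(r^{-m})$ for all $m$. Time evolution preserves this class, by the Lieb-Robinson bound [15], and it preserves $G_\omega$. It defines a unitary group whose generator $H(k)$ acts as $[H,\cdot\,]$ and has the local operators as a core.

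For local $O$ we have $\sum_y\omega(O\hat h_y)=0$, because this holds on the rings and clustering is uniform. Consequently $K_\omega(O,O')=G_\omega(O,[H,O'])$, so $K_\omega$ is the form of $H(k)$. The gap inequality for $\sum_{|x|\le n}e^{ikx}\tau^xO$, with $n\to\infty$, gives $H(k)\ge\Delta$. Averaging Eq. (7) over $k$ returns the norm and energy of $\hat O\Omega$, so $\inf_k\Delta_1(k)=\Delta$.

The sign of $\beta$ enters through reflection positivity [16]. In the Cartesian basis the spin matrices $S^u$ are purely imaginary. Hence $-h_0=\sum_iF_i\otimes\bar F_i$, with $F_i$ running over $S^u$ and $\sqrt\beta\,S^uS^{u'}$.

Let $\Theta$ be the reflection $x\to1-x$ combined with complex conjugation. It preserves $\omega$, so the right half-chain representation is the conjugate of the left one, which acts on a space $\mathfrak h$. We may therefore regard vectors of the chain as Hilbert-Schmidt operators $X$ on $\mathfrak h$. A left observable $a$ acts as $X\mapsto aX$, and $\Theta(a)$ acts as $X\mapsto Xa^\dagger$.

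With $h_0$ removed, the dynamics is a product of two mirror-image automorphism groups, each unitarily implemented on its own factor. Thus

$$HX=H_-X+XH_--\sum_iF_iXF_i^\dagger \qquad (10)$$

with $H_-$ self-adjoint and bounded below. By the Trotter formula, $e^{-tH}$ is a completely positive map. It tends to the projection on $\Omega$ as $t\to\infty$, so after a choice of phase $\Omega$ is a positive operator $\Psi$.

The key estimate says that a half-chain projection which nearly annihilates the ground state also nearly annihilates its local excitations. For every local $O$ there are $C_O$ and $\kappa\in(0,\frac12]$ such that

$$\|P\,e^{-tH}O\Omega\|\le C_O\,\|P\Omega\|^{\kappa} \qquad (11)$$

for all $t\ge0$ and every projection $P$ acting on one of the two half chains. This is a quantitative counterpart of Lieb's argument that a reflection positive ground state has full rank [17].

To prove it we may, by symmetry, take $P$ on the left. Write $\|\cdot\|_p$ for the Schatten norms and define $w(X)=\inf\{\|Z\|_4:X=\Psi^{1/2}Z\}$. Then $w$ is subadditive, $w(\Psi)\le1$, and Hölder's inequality gives

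$$\|PX\|_2\le\|P\Psi^{1/2}\|_4\,w(X)\le\|P\Omega\|^{1/2}\,w(X). \qquad (12)$$

An operator on the right half chain increases $w$ by at most a factor equal to its norm.

The map $e^{-tH}$ does not increase $w$ at all. If $X=\Psi^{1/2}Z$, the first of the block matrices

$$\begin{pmatrix}\Psi&X\\X^\dagger&Z^\dagger Z\end{pmatrix},\qquad\begin{pmatrix}\Psi&e^{-tH}X\\(e^{-tH}X)^\dagger&M\end{pmatrix},\qquad M=e^{-tH}(Z^\dagger Z),$$

is positive, and complete positivity makes the second positive too. Hence $e^{-tH}X=\Psi^{1/2}VM^{1/2}$ with $\|V\|\le1$. Moreover $\|M^{1/2}\|_4^2=\|M\|_2\le\|Z\|_4^2$, since $e^{-tH}$ is a contraction.

Call $X$ *tame* if there are $C,m$ such that, for each $s\in(0,1]$, some $X_s$ satisfies $\|X-X_s\|_2\le Cs$ and $w(X_s)\le Cs^{-m}$. Tame vectors form a linear space which contains $\Omega$ and is stable under right operators. If $X$ is tame and lies in the domain of $H^2$, then $HX$ is tame. Indeed, $s^{-1}(1-e^{-sH})X_{s^2}$ approximates it within $O(s)$ and has $w=O(s^{-1-2m})$. So the space $\mathcal L$ generated from $\Omega$ by $H$ and the local right operators consists of tame local vectors.

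The local operators that preserve $\mathcal L$ form an algebra $\mathcal B$, closed under $[H,\cdot\,]$. Suppose that $\mathcal B$ contains all local operators on the sites $\ge x$, as it does for $x=1$. Then it contains $[h_{x-1},a]$ for every $a$ on site $x$. It also contains the result of applying any linear functional to the site-$x$ factor of this commutator. The functionals $f([\,\cdot\,,a])$ so obtained span all functionals that vanish on the identity. In particular $\mathcal B$ contains

$$\mathrm{tr}_x(h_{x-1}S_x^u)=(2+\beta)\,S^u_{x-1},$$

and hence all operators on site $x-1$. By induction $\mathcal B$ contains every local operator, so every $O\Omega$ is tame.

Equation (12) now bounds the left side of Eq. (11) by $Cs+Cs^{-m}\|P\Omega\|^{1/2}$, uniformly in $t$. Optimizing over $s$ proves Eq. (11).

In particular, $P\Omega=0$ forces $P=0$. Thus $\Psi$ is injective and all block density matrices of $\omega$ have full rank. No finite tensor represents $\omega$ exactly.

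We turn to (I). Locally accurate matrix product states of small bond dimension are known for gapped chains [18]. We need in addition a single injective tensor with a controlled mixing length. We obtain it by writing $\omega$ with infinite Hermitian matrices, in the spirit of Ref. [19], and truncating them, as in Ref. [20].

First, the eigenvalues $\psi_1\ge\psi_2\ge\dots$ of $\Psi$ fall faster than any power. Let $f_{mn}$ be the matrix units of its first $D+1$ eigenvectors. The matrix $\omega(f_{mn}\Theta(f_{m'n'}))$ is diagonal, of order $(D+1)^2$, with entries $\psi_m\psi_n$. Approximate the $f_{mn}$ strongly by local contractions. Then compress the right operators to the $D$ leading eigenvectors of an interval containing their supports. Each entry changes by $O(D^{-p})$ and the rank falls to at most $D^2$. Hence $\psi_{D+1}^2\le(D+1)^2\,O(D^{-p})$ for every $p$.

By translation invariance $\mathfrak h\cong\mathfrak h\otimes\mathbb C^3$. So there are isometries $V_s$ on $\mathfrak h$, which append a spin $s$, with

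$$V_s^\dagger V_{s'}=\delta_{ss'},\qquad V_sV_{s'}^\dagger=|s\rangle\langle s'|_0,\qquad\tau^{-1}a=\sum_sV_saV_s^\dagger.$$

The unitary $X\mapsto\sum_sV_s^\dagger XV_s^\dagger$ implements $\tau$. It therefore multiplies $\Psi$ by a phase, which we absorb into the $V_s$. This gives $V_s^\dagger\Psi=\Psi V_s$.

The operator $\Psi V_s$ is thus Hermitian, with square $\Psi V_sV_s^\dagger\Psi\le\Psi^2$. Monotonicity of the square root gives $-\Psi\le\Psi V_s\le\Psi$. Hence there are Hermitian contractions $\mathsf A_s$ with

$$\Psi V_s=\Psi^{1/2}\mathsf A_s\Psi^{1/2},\qquad\mathsf A_s\Psi^{1/2}=\Psi^{1/2}V_s. \qquad (13)$$

It follows that the state $\omega$ on $R$ sites is purified by

$$\sum_{\{s\}}\Psi^{1/2}\mathsf A_{s_1}\cdots\mathsf A_{s_R}\Psi^{1/2}\otimes|s_1\dots s_R\rangle. \qquad (14)$$

The transfer operator $T(X)=\sum_s\mathsf A_sX\mathsf A_s$ is self-adjoint and fixes $\Psi$. For left observables $a$ and $b$, Eq. (13) gives

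$$\langle\Psi^{1/2}b\Psi^{1/2},\,T^n(\Psi^{1/2}a\Psi^{1/2})\rangle=\omega(\tau^{-n}(a)\,\Theta(b)). \qquad (15)$$

The vectors $\Psi^{1/2}a\Psi^{1/2}$ with $a$ local are dense. By clustering and the spectral theorem, $T$ has norm $q<1$ on the orthogonal complement of $\Psi$. Equation (15) shows that $q=e^{-1/\xi}$, where $\xi$ is the least decay length valid for all local correlations.

Now let $\delta$ be small, and let $D$ satisfy $\sum_{m>D}\psi_m^2\le\delta$. For a projection $\Pi$ on $\mathfrak h$, the transfer operator of $\Pi\mathsf A_s\Pi$ is a compression of $T$. By interlacing, all its eigenvalues except the largest, $z$, lie in $[-q,q]$. If $z>q$, its normalized leading eigenvector $\Xi$ can be taken positive.

Start with the projection on the first $D$ eigenvectors of $\Psi$. The trial vector $\Pi\Psi\Pi$ gives $z\ge1-2\delta$. Whenever $\Xi$ has an eigenvalue $\zeta$ on the range of $\Pi$ with $\zeta^2<\delta/D$, remove that eigenvector from $\Pi$. What remains of $\Xi$ is a trial vector showing that $z$ falls by at most $2\zeta^2$. After at most $D$ steps we arrive at

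$$z\ge1-4\delta,\qquad\Xi^2\ge\frac\delta D\,\Pi,\qquad\|\Xi-\Psi\|_2^2\le\frac{8\delta}{1-q}. \qquad (16)$$

The last bound follows from $z\le1-(1-q)(1-\langle\Xi,\Psi\rangle^2)$.

The tensor $A[s]=z^{-1/2}\,\Xi^{-1/2}\Pi\mathsf A_s\Pi\,\Xi^{1/2}$ satisfies Eq. (2) with $\Lambda=\Xi^2$. Each entry of $\Gamma_n^\dagger\Gamma_n-1$ is at most $(q/z)^nD/\delta$ in modulus. Hence $A$ is injective, with $\ell\le C\log(D/\delta)$.

To compare $\omega_A$ with $\omega$, insert $\Pi$ on the inner bonds of Eq. (14), one at a time from the left. Since $T$ is a contraction that fixes $\Psi$, each insertion changes the vector by a term of squared norm at most

$$\|(1-\Pi)\Psi(1-\Pi)\|_2\le\|\Psi-\Xi\|_2.$$

Next replace the two factors $\Psi^{1/2}$ by $\Xi^{1/2}$. Each replacement obeys the same bound, because $\|\Psi^{1/2}-\Xi^{1/2}\|_4^2\le\|\Psi-\Xi\|_2$ [21]. The result is a positive multiple of a purification of $\omega_A$. For $O$ on $R$ consecutive sites we conclude that

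$$|\omega_A(O)-\omega(O)|\le CR\,\delta^{1/4}\|O\|. \qquad (17)$$

The choice $\delta=\sum_{m>D}\psi_m^2+e^{-\log^2D}$ and $\epsilon=C\delta^{1/4}$ gives the bounds on $\epsilon$ and $\ell$ in (I).

The subleading transfer eigenvalues of $A$ have modulus at most $q/z$, which gives the upper bound on its correlation length. Since $\Xi\to\Psi$ and $\Psi$ is injective, $\Pi\to1$ strongly. The compressed transfer operator with its leading term removed therefore tends strongly to $T-|\Psi\rangle\langle\Psi|$. Lower semicontinuity of the norm gives the matching lower limit $q$. This proves (I).

For an arbitrary injective tensor we know only the energy. We now show that this is enough to fix local expectation values: for $O$ on $R$ consecutive sites,

$$|\omega_A(O)-\omega(O)|\le C\,\bigl(R+\ell+\log\tfrac1\epsilon\bigr)\sqrt\epsilon\,\|O\|. \qquad (18)$$

We need the preliminary fact that $f(N)=E_N-Ne$ has $\liminf f\ge0$ along even $N$. For $\beta=0$ this also follows from Ref. [9].

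Take two rings of $N$ sites and exchange the right ends of their bonds $(0,1)$. This adds a local operator $W$ to the Hamiltonian and produces one ring of $2N$ sites. Use trial vectors $O(\Omega_N\otimes\Omega_N)$ with $O$ local, and pass to a limit state along a subsequence that attains the upper limit below. This gives

$$\limsup\,(E_{2N}-2E_N)\le\inf\mathrm{spec}\,(H\otimes1+1\otimes H+W).$$

By Eq. (10), which holds for every limit state, the operator on the right arises from $H\otimes1+1\otimes H$ by swapping the two right half chains. The infimum is therefore zero, and $f(2N)\le2f(N)+o(1)$. Placing copies of $\Omega_N$ side by side shows that $f\ge-2\|h_0\|$. A negative lower limit of $f$ would be amplified without bound by doubling, so there is none.

Equation (4) has two direct consequences. First, if $a$ lies to the left of $b$ with $n\ge\ell$ sites between them, then

$$|\omega_A(ab)-\omega_A(a)\omega_A(b)|\le2^{-n/\ell}\|a\|\|b\|. \qquad (19)$$

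Second, the periodic matrix product state on $N$ sites is $\sum\sqrt{\lambda_\mu\lambda_\nu}\,|\mu\nu\rangle_{N-n}|\nu\mu\rangle_n$. After normalization it therefore agrees with $\omega_A$ within $C2^{-n/\ell}$ on any arc of $N-n$ sites.

In proving Eq. (18) we may assume that $O$ is Hermitian and that $(R+\ell+\log\frac1\epsilon)\sqrt\epsilon$ is small. Let $A'$ be the truncated tensor above with $\delta=\epsilon^8$ and $D=O(1/\delta)$. It has mixing length $\ell'=O(\log\frac1\epsilon)$ and energy error at most $\epsilon$. By Eq. (17) it reproduces $\omega(O)$ within $CR\epsilon^2\|O\|$.

Let $N$ be the largest even integer below $\gamma/(8\epsilon)$. The periodic states of $A$ and $A'$ then have energy at most $E_N+\gamma/4$. Each has squared overlap at least $3/4$ with $\Omega_N$, so their mutual overlap is at least $1/2$ in modulus. For two such unit vectors, the means of a Hermitian operator differ by at most twice the sum of its standard deviations.

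Apply this to the average of $O$ over all translations of the ring. By Eq. (19) its variance in either state is at most $C(R+\ell+\ell')\|O\|^2/N$. The corrections from periodicity are $O(2^{-cN/(\ell+\ell')})$ and are negligible. This proves Eq. (18).

We can now compare the Bloch forms. Let $O$ and $O'$ be contractions of range $r$. Put $\rho=(r+\ell)\log\frac1\epsilon$ and assume $\rho\le1/\epsilon$. Consider a term of $K_\sigma$ with $n=\max(|x|,|y|)\ge20(r+\ell)$. One of its three centered factors lies at distance at least $n/4$ from the other two, which are both on the same side of it. By clustering, the terms with $n>C\rho$ contribute at most $\epsilon$ in either state. The remaining $O(\rho^2)$ terms each involve $O(\rho)$ sites. The sum for $G_\sigma$ is treated in the same way, and Eq. (18) gives

$$|G_A(O,O')-G_\omega(O,O')|+|K_A(O,O')-K_\omega(O,O')|\le C\rho^3\sqrt\epsilon. \qquad (20)$$

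The same truncation shows that replacing $O$ by another contraction $O''$, of range at most $r+\ell$, changes $G_A$ and $K_A$ by at most

$$C\bigl(\rho^2\|(O-O'')\Omega_A\|+\epsilon\bigr). \qquad (21)$$

To prove (II) we must bound the operator norm in Eq. (6) by the Bloch norm. The gauge freedom of Ref. [3] achieves this. The replacement

$$B[s]\to B[s]+g\,A[s]+e^{ik}A[s]Q-QA[s]$$

changes neither form. The first addition is a multiple of $\Omega_A$, and the other two cancel in the Bloch sum. Put $\mathcal E(X)=\sum_sA[s]XA^\dagger[s]$ and $Z=\sum_sB[s]A^\dagger[s]$, and choose

$$g=-\mathrm{tr}(\Lambda Z),\qquad Q=\sum_{n\ge0}e^{ikn}\mathcal E^n(Z+g).$$

The series converges by injectivity, and the new tensor obeys $\sum_sB[s]A^\dagger[s]=0$. Its vector $v$ is then orthogonal to $\Omega_A$ and to all its own translates, so $G_A(v,v)=\|v\|^2$. In particular, null vectors of $G_A$ are null for $K_A$.

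Thus every vector $\phi$ of either ansatz is represented, linearly, by an operator $O_v$ of range $\ell+1$ with $\|O_v\|^2\le9\,G_A(\phi,\phi)$. On the span of the first $j$ eigenvectors, Eq. (20) gives

$$G_\omega(O_v,O_v)\ge(1-\eta)\,G_A(\phi,\phi),\qquad0\le K_\omega(O_v,O_v)\le(\Delta_j^A(k)+\eta)\,G_A(\phi,\phi).$$

These operators form a trial space for Eq. (8), and (II) follows. The gauge-fixed site tensors span $2D^2$ dimensions, and the size of the tensors in (I) is unbounded because $\omega$ has blocks of full rank. So the same argument shows that every $\Delta_j(k)$ is finite.

For the opposite inequality it suffices to treat the smaller, bond ansatz. Let $O$ be a contraction of range $r$, put $I=[1-r,r]$, and let $v=O\Omega_A\in\mathcal V_I$. Define $\phi(O)$ as the orthogonal projection of $v$ onto $\mathcal V_\emptyset$, which is the range of $Y_r\otimes Y_r'$.

On the sites $[1-r-\ell,0]$, let $P$ project onto the orthogonal complement of the range of $\Gamma_{r+\ell}$. Equation (3) gives $\Gamma_{r+\ell}=(\Gamma_\ell\otimes1)(1\otimes Y_r)$. All singular values of $\Gamma_\ell$ are at least $1/\sqrt2$. Writing out $v$ on $\ell$ more sites on each side, by Eq. (5), we therefore find

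$$\|(1-Y_rY_r^\dagger)v\|\le2\|Pv\|. \qquad (22)$$

Now $\omega_A(P)=0$, so $\omega(P)\le C\rho\sqrt\epsilon$ by Eq. (18). Suppose that, for some $u\ge0$, the operator $O$ obeys

$$\|P'O\Omega\|\le C\|P'\Omega\|^\kappa+u \qquad (23)$$

for all half-chain projections $P'$. Applying Eq. (18) to $O^\dagger PO$ then gives $\|Pv\|\le C\bigl((\rho\sqrt\epsilon)^{\kappa/2}+u\bigr)$. Equation (22) and its mirror image bound $\|v-\phi(O)\|$ by a quantity of the same form. For two such operators, Eqs. (6), (20) and (21) yield

$$|G_A(\phi(O),\phi(O'))-G_\omega(O,O')|+|K_A(\phi(O),\phi(O'))-K_\omega(O,O')|\le C\bigl(\rho^3\epsilon^{\kappa/4}+\rho^2u\bigr). \qquad (24)$$

The same estimate holds with $\phi(O')$ replaced by $O'$.

On a fixed trial space $\mathcal W$, Eq. (11) supplies Eq. (23) with $u=0$. The right side of Eq. (24) then vanishes along any admissible sequence. Hence $\limsup\Delta_j^A(k)\le\Delta_j(k)$, and with (II) the levels converge. The gap converges as well, because Eq. (9) is uniform in $k$.

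For the spectral measure $\mu_A$ in (III) and any $y>0$ we have, once the levels are positive,

$$\int\frac{d\mu_A(E)}{E+y}=\max_\phi\,\bigl[\,2\,\mathrm{Re}\,G_A(\phi,O)-K_A(\phi,\phi)-y\,G_A(\phi,\phi)\bigr].$$

The exact measure obeys the same formula, with the forms of $\omega$ and a supremum over local operators $O'$. Choosing $\phi=\phi(O')$ and using Eq. (24) shows that the lower limit is at least the exact value. Representing an arbitrary $\phi$ by $O_v$ and using Eq. (20) shows that the upper limit is at most the exact value; the errors only shift $y$ and the maximum by $o(1)$.

The Stieltjes transforms thus converge for all $y>0$. Also, the mass of $\mu_A$ is at most $G_A(O,O)$, which tends to the exact mass $G_\omega(O,O)$. Weak convergence follows, and (III) is proved.

The rate in (IV) comes from the uniformity of Eq. (11) in $t$. The lower bound is already contained in (II). For the upper bound, increase $j$ to the end of its multiplet, so that $\Delta_j<\Delta_{j+1}$ at the given $k$. Choose a $j$-dimensional space $\mathcal W$ of centered local operators on which the projection onto the $j$ lowest eigenvectors of $H(k)$ is injective. For $O\in\mathcal W$ of unit norm, the vector $e^{-tH(k)}O$ has squared norm at least $ce^{-2t\Delta_j}$. Its Rayleigh quotient is at most

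$$\Delta_j+Ce^{-2t(\Delta_{j+1}-\Delta_j)}.$$

We localize this vector by an energy filter, as in Ref. [5]. Let $\chi$ be smooth, equal to $0$ below $\gamma/2$ and to $1$ above $\gamma$, and define

$$O_t=\int f_t(s)\,e^{isH}Oe^{-isH}\,ds,\qquad\int f_t(s)\,e^{isE}\,ds=\chi(E)\,e^{-tE}.$$

Then $O_t\Omega=e^{-tH}O\Omega$, and $O_t$ represents $e^{-tH(k)}O$. The functions $f_t$ with $t\ge1$ form a bounded set in the Schwartz space. So $\|O_t\|\le C$, and by the Lieb-Robinson bound the normalized partial trace of $O_t$ to range $r$ differs from $O_t$ by $O(r^{-m})$ for every $m$, uniformly in $t$. Summing over dyadic ranges shows that this localization changes $G_\omega$ and $K_\omega$ by $O(r^{-8})$. By Eq. (11), the localized operators obey Eq. (23) with $u=Cr^{-8}$ and with constants independent of $t$.

Take $r=\lceil\epsilon^{-\kappa/24}\rceil$. Since $\ell=\epsilon^{-o(1)}$, the right side of Eq. (24) is $O(\epsilon^{\kappa/10})$. The min-max principle gives

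$$\Delta_j^A(k)\le\Delta_j+Ce^{-2t(\Delta_{j+1}-\Delta_j)}+Ce^{2t\Delta_j}\epsilon^{\kappa/10},$$

provided the last term is small. Choosing $t$ so that $e^{2t\Delta_j}=\epsilon^{-\kappa/20}$ makes both errors positive powers of $\epsilon$. This proves (IV).

It remains to show that convergence of the ground state energy alone is not enough. The injective tensors of a given size form a connected set, on which the energy is continuous and takes large values. By (I) we can therefore choose injective tensors $A_1$ and $A_2$ of equal size whose energies per site satisfy $e_1>e_2$, with both arbitrarily close to $e$. Choose $B$ with $\sum_sB[s]B^\dagger[s]=1$ and $\sum_sB[s]A_1^\dagger[s]=0$, and for small $p>0$ put

$$A[s]=\begin{pmatrix}A_1[s]&0\\ \sqrt p\,B[s]&\sqrt{1-p}\,A_2[s]\end{pmatrix}.$$

This tensor describes the same state as $A_1$. A bond matrix $Q$ in the upper right block creates a unit vector $v\perp\Omega_A$ in which a domain of the better state $A_2$ begins.

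Follow the boundary density matrix for $y$ steps to the right of $Q$. Its lower diagonal block has trace $(1-p)^y$. Its off-diagonal blocks are $O(\sqrt p\,(1-p)^y)$, because the mixed transfer matrix of two different injective states has spectral radius below one. Each diagonal block relaxes toward a multiple of its fixed point at a rate independent of $p$, up to sources of size $O(p(1-p)^y)$. The bonds to the left of $Q$ contribute $O(1)$. Hence

$$\sum_y\langle v,\hat h_yv\rangle=-\frac{e_1-e_2}{p}+O(p^{-1/2}).$$

The left side is the average of $K_A(v,v)$ over $k$, while the average of $G_A(v,v)$ is $1$. The transfer matrix of $A$ has a simple dominant eigenvalue, so these quantities and the energy vary continuously under small changes of the tensor. Injective tensors are dense. Taking $p$ small enough at each stage, we obtain injective tensors with $\epsilon\to0$ and $\inf_k\Delta_1^A(k)\to-\infty$.

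The gap alone does not suffice for (III) either. At $\beta=-1/3$, outside our range, the chain is gapped and has an exact ground state with $D=2$ [22]. That tensor has no energy error, yet it yields only finitely many levels. Equation (11) is what excludes this behavior for $\beta\ge0$.

These results bear on the negative energies that Östlund and Rommer found near $\beta=0.6$. If (G) holds there, Eq. (9) shows that such levels must disappear along every admissible sequence. We do not decide (G) for $\beta>0$. We have also not shown that the renormalization iteration reaches a fixed point, or that a completely unconstrained energy minimizer has a short enough mixing length. The exponent in (IV) is not explicit, and we obtain no rate at a continuum threshold. Within these limits, a single inserted matrix is enough to recover the excitation spectrum of the Heisenberg chain as the bond dimension grows.
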